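\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\V}{{\cal V}}

\begin{document}
\title{Optimal quantum fingerprinting without a shared phase reference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much information must be transmitted in quantum fingerprinting and show that the minimum can be reached optically with no phase reference shared by the senders. If different $n$-bit strings are misidentified with probability at most $2^{-k}$, $k\le n/2$, and equal strings never are, then the two messages together carry at least $k\log_2(n/k)-1$ bits, whatever states and measurement are used. Earlier general bounds were only additive in $k$ and $\log_2 n$. The new bound extends to two-sided errors and is asymptotically tight, including the constant. Single photons attain it when each of them takes part in many nondestructive two-photon interference tests. This at least halves the cost of the two-photon protocol of Jachura {\em et al.} and makes its error exponent linear rather than quadratic in the channel transmission. A lossless variant using only linear optics and feed-forward still outperforms the phase-locked coherent-state protocol. If a vanishing probability of a false alarm is allowed, two independent lasers and one beam splitter attain the bound.
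\end{abstract}

\section{Introduction}

In quantum fingerprinting, Alice and Bob each send one message to a Referee, who must decide whether their $n$-bit strings coincide. Without shared randomness, classical messages need of the order of $\sqrt n$ bits \cite{NS,BK}, whereas Buhrman {\em et al.} showed that $O(k\log_2 n)$ qubits suffice for an error probability $2^{-k}$ \cite{Buhrman}. An implementation with phase-locked coherent pulses \cite{AL} has been demonstrated \cite{Xu,Guan} and refined \cite{Lovitz,Zhong}. Jachura {\em et al.} \cite{Jachura} removed the phase lock by using the Hong-Ou-Mandel effect \cite{HOM}. Their protocol keeps the logarithmic scaling in $n$, but its error exponent is quadratic in the channel transmission. Linear dependence was later recovered with brighter phase-averaged pulses, although with less Chernoff information per photon than in the phase-locked case \cite{Visibility}, and with phase estimation from reference light \cite{Lipka}.

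The cost of all these protocols grows at least as the product of $k$ and $\log_2 n$. To our knowledge it has remained open whether this is necessary. The known general lower bound on the message length is the sum $\Omega(k+\log_2 n)$, which is attainable when Alice sends her message directly to Bob \cite{Lalonde}. For the Holevo information of each message, Kam recently obtained a bound of about $k$ bits \cite{Kam}. The best abstract protocol applies a permutation test to many copies of the fingerprints \cite{Buhrman}. That test is nearly optimal for comparing copies of unknown states, but this fact does not constrain other encodings.

In this paper we close the gap. We prove that, for $k\to\infty$ and $k=o(n)$, the least transmittable information per sender is
\begin{equation}
I_{\min}=\left(\tfrac12+o(1)\right)k\log_2\frac nk .
\label{Eq:Main}
\end{equation}
In the abstract model the upper bound follows from the permutation test. The lower bound is new, is explicit at finite $n$ and $k$, and holds for arbitrary states and measurements.

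We also construct three optical protocols that need no shared phase reference. Two of them keep the transmitters of Ref.~\cite{Jachura} and never reject equal strings, but let the Referee reuse photons that have already interfered. The third uses laser light and tolerates loss, dark counts, and imperfect mode overlap. Table~\ref{Tab} compares them with earlier schemes.

The material is arranged in the following way. Sec.~\ref{Sec:Setting} specifies the task and its cost. The single-photon protocols are given in Sec.~\ref{Sec:Recycling} and the laser protocol in Sec.~\ref{Sec:Laser}. In Sec.~\ref{Sec:Limit} we prove the lower bound and draw its consequences. Sec.~\ref{Sec:Conclusions} summarizes the results, and the Appendix completes the calculation of the error probabilities.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline
Protocol & Phase lock & Receiver & False alarms & $c$\\
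\hline
Two-photon \cite{Jachura} & no & beam splitter & none & $1.18$\\
The same, with a balanced code & no & beam splitter & none & $1$\\
Coherent states \cite{AL,Lovitz} & yes & beam splitter & none & $0.693$\\
Permutation test \cite{Buhrman} & no & quantum circuit & none & $1/2$\\
\hline
Eq.~(\ref{Eq:BetaQND}) & no & nondestructive parity & none & $1/2$\\
Eq.~(\ref{Eq:BetaLin}) & no & adaptive linear optics & none & $2/3$\\
Eq.~(\ref{Eq:Laser}) & no & beam splitter, modulator & vanishing & $1/2$\\
Any protocol, Eq.~(\ref{Eq:Bound}) & either & any & none or vanishing & $\ge 1/2$\\
\hline
\end{tabular}
\caption{The coefficient $c$ in the transmittable information per sender, $I\simeq c\,k\log_2 n$, for lossless channels and a probability $2^{-k}$ of missing a difference. The lower four rows are derived here.}
\label{Tab}
\end{table}

\section{Fingerprinting with phase-modulated light}
\label{Sec:Setting}

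For inputs $x,y\in\{0,1\}^n$, Alice and Bob send possibly mixed states $\rho_x$ and $\sigma_y$. The parties share neither randomness nor entanglement. The Referee measures $\rho_x\otimes\sigma_y$ and answers ``equal'' or ``different''. We require that a false alarm has probability at most $\alpha$ for every $x=y$, and that a difference is missed with probability at most $\beta=2^{-k}$ for every $x\neq y$. The average error used in Ref.~\cite{Jachura} corresponds to $P_{\rm err}=(\alpha+\beta)/2$.

As in that work, the cost $I$ is the classical information that the carrier of a fingerprint could transmit, and we take the larger of the two senders' values. For a finite-dimensional carrier it is the logarithm of the dimension. For $M$ modes containing at most $\bar n$ photons on average it is the maximum entropy \cite{Caves}
\begin{equation}
G(\bar n,M)=\bar n\log_2\left(1+\frac M{\bar n}\right)+M\log_2\left(1+\frac{\bar n}M\right)
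\le \bar n\log_2\left[e\left(1+\frac M{\bar n}\right)\right].
\label{Eq:G}
\end{equation}
We charge this amount to all our optical protocols, including those with a fixed photon number.

A binary code ${\tt E}$ of length $m$ defines waveforms over $m$ time bins and their overlap:
\begin{equation}
\ket{u_x}=\frac1{\sqrt m}\sum_{i=1}^m(-1)^{{\tt E}_i(x)}\ket i,\qquad \V=\langle u_x|u_y\rangle .
\end{equation}
We use balanced codes, for which $|\V|\le v<1$ whenever $x\ne y$. They exist for every
\begin{equation}
m\ge\frac{n+1}{1-H_2\bigl((1-v)/2\bigr)},
\label{Eq:Code}
\end{equation}
where $H_2$ is the binary entropy, so $m=O(n/v^2)$ suffices. The argument is standard \cite{Buhrman,Lalonde}. In a random linear code, the codeword of a fixed nonzero string is uniformly distributed. It violates the condition with probability at most $2\cdot2^{-m[1-H_2((1-v)/2)]}\le2^{-n}$, and there are only $2^n-1$ such strings.

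Let $\eta$ be the transmission of each channel. In the two-photon protocol each sender emits $N$ separate photons with the waveform $u_x$ or $u_y$, and the Referee looks for a coincidence in each pair. In the coherent-state protocol each sender emits $\bar n$ photons on average, and the Referee looks for a click in the dark port. Both have $\alpha=0$, with
\begin{equation}
\beta_{\rm pair}=\left[1-\tfrac12\eta^2(1-v^2)\right]^N,\qquad
\beta_{\rm coh}=e^{-\eta\bar n(1-v)} .
\label{Eq:Old}
\end{equation}

To compare optical protocols we fix $\eta$, let $k\to\infty$ with $\log k=o(\log n)$, and choose $v=1/\log_2 n$. Each photon then costs $(1+o(1))\log_2 n$ bits, so a protocol with $ck$ photons per sender has $I\simeq c\,k\log_2 n$. For $\eta=1$, Eq.~(\ref{Eq:Old}) gives $c=1$ and $c=\ln2$ respectively. The padded code of Ref.~\cite{Jachura} is restricted to $v>1/3$, which gives at best $c=1/\log_2(9/5)\approx1.18$.

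\section{Recycled two-photon interference}
\label{Sec:Recycling}

Two different photons that pass a Hong-Ou-Mandel test still carry evidence of the difference, and detecting them throws it away. In this section each sender emits $N$ separate photons exactly as in Ref.~\cite{Jachura}, and the Referee stores them. The phase of every photon is irrelevant. For $x\neq y$ all temporal states lie in the two-dimensional space ${\cal H}_{xy}$ spanned by $u_x$ and $u_y$. We can therefore treat the photons as qubits in the analysis, although the Referee does not know this space.

Suppose first that the Referee can measure the parity of the total photon number in a port nondestructively, without resolving time bins. Reflection from an atom-cavity system is a measurement of this type \cite{Reiserer}. Let $\hat a_i$ and $\hat b_i$ be the modes of two ports. Placed between two balanced beam splitters, the parity operator of the difference port preserves $\hat a_i+\hat b_i$ and reverses the sign of $\hat a_i-\hat b_i$. It therefore equals the swap $\hat F$ of the ports \cite{Filip}. Measuring it applies one of the projectors $(1\pm\hat F)/2$ and returns one photon to each port. An odd result corresponds to a coincidence.

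The Referee first uses parity measurements to find which photons have arrived. Let there be $K=K_A+K_B$ of them. If $K\ge2$, he performs $3N^2$ tests, each on a uniformly random pair of photons regardless of their origin. He answers ``different'' if and only if one of these tests gives an odd result, so $\alpha=0$. Random swap tests are known to converge to the projector $\hat\Pi$ onto the symmetric subspace \cite{RandomSwap}. We show in the Appendix that all the tests are passed with probability at most $\langle\hat\Pi\rangle+4^{-N}$.

For $K$ qubits, $\hat\Pi=(K+1)\int d\psi\,(\ket\psi\bra\psi)^{\otimes K}$, where $d\psi$ is the normalized invariant measure on unit vectors in ${\cal H}_{xy}$ \cite{Harrow}. Writing $p_x=|\langle\psi|u_x\rangle|^2$ and $p_y=|\langle\psi|u_y\rangle|^2$, we have $\langle\hat\Pi\rangle\le(2N+1)\int d\psi\,p_x^{K_A}p_y^{K_B}$. The numbers $K_A$ and $K_B$ are independent and binomial, so the average of this bound is
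\begin{equation}
(2N+1)\int d\psi\,(1-\eta+\eta p_x)^N(1-\eta+\eta p_y)^N .
\end{equation}
The largest eigenvalue of $\ket{u_x}\bra{u_x}+\ket{u_y}\bra{u_y}$ is $1+|\V|$, hence $p_x+p_y\le1+v$. By the inequality of arithmetic and geometric means, the integrand is at most $[1-\eta(1-v)/2]^{2N}$. This quantity is also at least $4^{-N}$, and therefore
\begin{equation}
\beta\le(2N+2)\left[1-\tfrac12\eta(1-v)\right]^{2N}.
\label{Eq:BetaQND}
\end{equation}
The exponent per photon is linear in $\eta$ for strong loss. For every $\eta>0$ and $v<1$ it exceeds that of the phase-locked protocol, because $-2\ln[1-\eta(1-v)/2]>\eta(1-v)$. For $\eta=1$ it yields $c=1/2$.

Part of this gain is available with linear optics and ordinary photon counters. We take $\eta=1$ for the rest of this section. Send $r=2$ or $r=3$ photons into separate inputs of a Fourier multiport, which maps input $j$ to output $l$ with amplitude $e^{2\pi ijl/r}/\sqrt r$, where $j,l=0,\ldots,r-1$. The test is passed if the output labels of the photons sum to zero modulo $r$. A cyclic shift $\hat C$ of the inputs multiplies the amplitude of a photon in output $l$ by $e^{2\pi il/r}$. The test thus projects onto $\hat C=1$, and identical photons always pass \cite{Tichy,Kada}. For $r=2$ it is the Hong-Ou-Mandel test.

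The essential point is that the last photon need not be absorbed. Once $r-1$ photons have been detected, only one port is compatible with passing, and it is enough to verify that the other ports are empty. To remove $r-1$ photons we use adaptive absorption \cite{Calsamiglia}. All outputs circulate through identical taps of reflectivity $s$, which lead to photon counters, until at most one photon remains after a complete round trip. With probability at most $s$ all photons are absorbed. In that case the test is still decided, but leaves no survivor. Keeping one photon after such interference also underlies photon distillation \cite{Marshall}. Here the survivor serves to continue the comparison.

The protocol has two stages. First the Referee applies the $r=2$ test to the $N$ pairs, each made of one photon from Alice and one from Bob. Then, as long as three survivors are available, he applies the $r=3$ test to three of them, always including the survivor of the preceding $r=3$ test if there is one. He answers ``different'' if and only if some test fails. For $x=y$ all survivors retain the waveform $u_x$, so again $\alpha=0$.

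For $x\ne y$, a first-stage test is passed with probability at most $(1+v^2)/2$. For small $v$ its survivor is almost maximally mixed on ${\cal H}_{xy}$. As a result, each second-stage test is passed with probability at most $\frac12+v$ and normally consumes two photons. The calculation in the Appendix gives, for $v\le1/4$ and $0<s\le1/3$,
\begin{equation}
\beta\le2\left[2^{-3/2}(1+v^2)(1+2v)^{1/2}(1+s)^{3/2}\right]^N .
\label{Eq:BetaLin}
\end{equation}
As $v,s\to0$ this yields $c=2/3$, which is below the value $\ln2$ of the phase-locked protocol.

\section{Realistic fingerprinting with laser light}
\label{Sec:Laser}

We now let the senders use independent lasers. Their relative phase $\varphi$ is arbitrary and unknown, but constant during one pulse sequence. Each codeword is sent once, with mean photon number $\bar n$. The transmission $\eta$ includes the detector efficiency, $w\le1$ is the interference visibility for identical signals, and each detector registers Poissonian dark counts with mean $p_d$ per $m$ bins. The Referee shifts one signal by a phase $\vartheta$ and combines the two on a balanced beam splitter. The counts $N_\pm$ at its outputs are independent Poisson variables with means
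\begin{equation}
\lambda_\pm=\Lambda[1\pm\kappa\V\cos(\varphi-\vartheta)],\qquad
\Lambda=\eta\bar n+p_d,\qquad\kappa=\frac{w\eta\bar n}{\Lambda}.
\end{equation}

The phase is estimated from reference pulses, as in Ref.~\cite{Lipka}. Each sender precedes the codeword with two unmodulated segments of $\gamma m$ pulses of the same amplitude, where $1/\gamma$ is an integer dividing $m$. The Referee measures them at $\vartheta=0$ and $\vartheta=\pi/2$ and records the respective count differences $D_1$ and $D_2$. For the codeword he sets $\vartheta=\arg(D_1+iD_2)$, with $\arg0=0$.

The gain over Eq.~(\ref{Eq:Old}) comes from the decision rule. For $\V\approx0$, the usual reason for an empty dark port is that only half of the expected photons were detected at all. The bright port reveals such events. Accordingly, we put $\kappa'=\kappa-2\gamma$, assume $\kappa'>v$, and let the Referee answer ``equal'' if and only if
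\begin{equation}
N_+\ge\Lambda(1+\kappa')\quad\text{and}\quad N_-\le\Lambda(1-\kappa').
\label{Eq:Rule}
\end{equation}
Let $d(p\|q)=p\log_2\frac pq+(1-p)\log_2\frac{1-p}{1-q}$ be the binary relative entropy. We prove in the Appendix that for every $\varphi$ the error probabilities obey
\begin{equation}
\alpha\le6\exp\left(-\frac{\gamma^2\kappa^2\Lambda}6\right),\qquad
\log_2\frac1\beta\ge2\Lambda\,d\left(\frac{1+\kappa'}2\Big\|\frac{1+v}2\right).
\label{Eq:Laser}
\end{equation}
Take $1/\gamma=\lceil\Lambda^{1/3}\rceil$ and let $\Lambda\to\infty$ and $v\to0$ at fixed $\kappa$. Both $\alpha$ and the relative cost of the reference pulses vanish, and each count contributes $1-H_2\bigl((1-\kappa)/2\bigr)$ to $k$. When loss is the only imperfection, $\kappa=1$ and each sender emits in total
\begin{equation}
(1+2\gamma)\bar n=(1+o(1))\frac k{2\eta}
\label{Eq:Photons}
\end{equation}
photons. This is smaller by a factor $2\ln2\approx1.39$ than in the phase-locked protocol of Eq.~(\ref{Eq:Old}). The price is a false-alarm probability that vanishes more slowly than $\beta$.

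\section{Ultimate limit on transmittable information}
\label{Sec:Limit}

Consider now an arbitrary protocol of finite cost $I$. Let
\begin{equation}
\chi_A=S\Bigl(2^{-n}\sum_x\rho_x\Bigr)-2^{-n}\sum_xS(\rho_x)
\end{equation}
be the Holevo information of Alice's message, where $S$ is the von Neumann entropy in bits, and define $\chi_B$ likewise. Since $I$ bounds the entropy of a carrier, all entropies below are finite and $\chi_A,\chi_B\le I$. We will prove that whenever $\alpha+\beta<1$ and $k=\log_2(1/\beta)\le n/2$,
\begin{equation}
2I\ge\chi_A+\chi_B\ge d(1-\alpha\|\beta)\,\log_2\frac nk-1 .
\label{Eq:Bound}
\end{equation}
We abbreviate $d_*=d(1-\alpha\|\beta)$, which equals $k$ for $\alpha=0$.

The idea is to follow the information contained in many copies of the messages. The Referee's measurement certifies that two batches of copies are strongly correlated. Each doubling of the number of copies must therefore lower the information per copy by about $d_*$. This continues for $\log_2(n/k)$ doublings, and the information cannot become negative. The only facts about quantum entropy that we need are subadditivity and the data processing inequality \cite{Wilde}.

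Let $\tau_x=\rho_x\otimes\sigma_x$ be the pair of messages for a common input, and define
\begin{equation}
\omega_t=2^{-n}\sum_x\tau_x^{\otimes t},\qquad
\chi_t=S(\omega_t)-t\,2^{-n}\sum_xS(\tau_x).
\end{equation}
Thus $\chi_t$ is the Holevo information of $t$ copies. Subadditivity gives $\chi_1\le\chi_A+\chi_B$, and data processing gives $\chi_t\le\chi_{2t}$. In terms of the relative entropy $D$, the mutual information between the two halves of $\omega_{2t}$ is
\begin{equation}
D(\omega_{2t}\|\omega_t\otimes\omega_t)=2S(\omega_t)-S(\omega_{2t})=2\chi_t-\chi_{2t}.
\label{Eq:Mutual}
\end{equation}

Assume $2tk\le n$. Pair the $j$th message of Alice in each half with the $j$th message of Bob in the other half, and apply the Referee's measurement to these $2t$ disjoint pairs. On the state $\tau_x^{\otimes t}\otimes\tau_y^{\otimes t}$ the outcomes are independent. Each of them is ``equal'' with probability at least $1-\alpha$ if $x=y$, and at most $\beta$ if $x\ne y$. Let $P$ and $Q$ be the distributions of the outcome sequence for $\omega_{2t}$ and $\omega_t\otimes\omega_t$ respectively. To a sequence with $h$ outcomes ``equal'' we assign the number
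\begin{equation}
R=\left(\frac{1-\alpha}\beta\right)^h\left(\frac\alpha{1-\beta}\right)^{2t-h},
\end{equation}
with the convention $0^0=1$. The first ratio is larger than one and the second is smaller than one.

Under $P$ the inputs of the two halves coincide, so $\langle\log_2R\rangle_P\ge2td_*$. This includes the case $\alpha=0$, in which $h=2t$ with certainty. Under $Q$ the inputs are independent. They coincide with probability $2^{-n}$, and then we use $R\le\beta^{-2t}\le2^n$. For fixed different inputs, $R$ is a product of $2t$ independent factors, each with mean at most
\begin{equation}
\beta\,\frac{1-\alpha}\beta+(1-\beta)\,\frac\alpha{1-\beta}=1 .
\end{equation}
Hence $\langle R\rangle_Q\le2$. By concavity of the logarithm,
\begin{equation}
\langle\log_2R\rangle_P-D(P\|Q)=\left\langle\log_2\frac{RQ}P\right\rangle_P\le\log_2\langle R\rangle_Q\le1 .
\end{equation}
A measurement cannot increase relative entropy, so Eq.~(\ref{Eq:Mutual}) yields $2\chi_t-\chi_{2t}\ge D(P\|Q)\ge2td_*-1$. Dividing by $2t$ gives the doubling inequality
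\begin{equation}
\frac{\chi_t}t-\frac{\chi_{2t}}{2t}\ge d_*-\frac1{2t}\qquad\text{for }2tk\le n .
\label{Eq:Doubling}
\end{equation}

Let $t_*\ge1$ be the largest power of two with $2t_*k\le n$. Summing Eq.~(\ref{Eq:Doubling}) over $t=1,2,4,\ldots,t_*$ we find
\begin{equation}
\chi_1-\frac{\chi_{2t_*}}{2t_*}\ge d_*\log_2(2t_*)-1+\frac1{2t_*}.
\end{equation}
Moreover, $\chi_{2t_*}\ge2\chi_{t_*}-\chi_{2t_*}\ge2t_*d_*-1$. Together these give $\chi_1\ge d_*\log_2(4t_*)-1$. Since $4t_*>n/k$, the proof of Eq.~(\ref{Eq:Bound}) is complete.

We can now establish Eq.~(\ref{Eq:Main}). Because $d_*\ge(1-\alpha)k-1$, its lower bound follows for every protocol with $\alpha\to0$. For the upper bound, take $\eta=1$ and $v=1/\log_2(n/k)$. By Eq.~(\ref{Eq:BetaQND}), $N=(\frac12+o(1))k$ copies of the waveform suffice, with $\alpha=0$. They lie in the symmetric subspace, which is isomorphic to the space of $N$ photons in just $m$ modes. They can therefore be sent at a cost of at most $G(N,m)=(1+o(1))N\log_2(n/k)$. Eq.~(\ref{Eq:Main}) thus holds for one-sided errors, for any vanishing $\alpha$, and for the average-error criterion $P_{\rm err}\le2^{-k}$, which implies $\alpha,\beta\le2^{1-k}$.

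The bound is informative at finite sizes. For $n=10^9$, $\alpha=0$ and $\beta=10^{-6}$ it requires $I\ge254$ bits, while $k\approx20$. A code with $v=0.1$ has $m\approx1.4\times10^{11}$, and the protocol of Ref.~\cite{Jachura} then needs $21$ photons per sender. For the nondestructive receiver, the exact lossless value $\langle\hat\Pi\rangle=\binom{2N}N^{-1}\sum_j\binom Nj^2\V^{2j}$ \cite{Buhrman} shows that $13$ photons suffice. Their cost of about $500$ bits is within a factor of two of the limit.

Eq.~(\ref{Eq:Bound}) applies equally to the states that reach the Referee. If each sender emits at most $\bar n$ photons on average in $M$ modes through a pure-loss channel, then $2G(\eta\bar n,M)\ge d_*\log_2(n/k)-1$. Consider the regime of Sec.~\ref{Sec:Setting} with $\alpha\to0$ and $M\le n^{1+o(1)}$. If $\eta\bar n\le c'k$ for a constant $c'<1/2$, Eq.~(\ref{Eq:G}) bounds the left hand side by $(2c'+o(1))k\log_2n$, which is a contradiction. The photon number in Eq.~(\ref{Eq:Photons}) is therefore optimal at every transmission. With a nearly linear number of modes, no phase lock, nonclassical light, or collective measurement can reduce its leading term.

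Two other costs are settled as well. The sum $\chi_A+\chi_B$ is the information leakage \cite{AT,Lovitz} for independent uniform inputs, so the minimum leakage is asymptotically $k\log_2(n/k)$. Further, Kam \cite{Kam} showed that on a thermal-loss link with transmission $\eta<1$ and temperature $T$, each bit of received Holevo information costs a signal energy of at least $(1-\eta)\eta^{-1}k_BT\ln2$. Combined with Eq.~(\ref{Eq:Bound}), this gives an energy $\Omega(\log n)$ at fixed error for every protocol, matching the upper bound of that work. There such a floor was proved only for coherent codewords read by a passive interferometer with a zero-count test.

\section{Conclusions}
\label{Sec:Conclusions}

We have shown that quantum fingerprinting with error probability $2^{-k}$ costs asymptotically $\frac12k\log_2(n/k)$ bits of transmittable information per sender, and that the lack of a shared phase reference does not raise this figure. In optical terms, when the number of modes is nearly linear in $n$, each received photon can asymptotically at best halve the probability of missing a difference. The protocol of Ref.~\cite{Jachura} spends at least two photons on each halving, recycling with linear optics spends $4/3$, and nondestructive interference spends one.

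The three protocols have different limitations. The single-photon schemes were analyzed for an ideal receiver with storage, and the linear-optics scheme also for lossless channels. The laser scheme needs only standard components, but it reaches the limit with unequal error probabilities. It also requires the dark counts accumulated over the whole sequence to stay small compared with the signal \cite{Lipka}. We do not know whether linear optics without auxiliary photons can reach $c=1/2$ with no false alarms.

\appendix
\section*{Appendix}

Here we supply the remaining steps leading to Eqs.~(\ref{Eq:BetaQND}), (\ref{Eq:BetaLin}), and (\ref{Eq:Laser}).

We begin with the random tests on $K\ge2$ qubits. Each projector $(1+\hat F_{ij})/2$ fixes the symmetric subspace and maps its orthogonal complement into itself. In terms of the total spin $\hat{\bf J}$, one has $\sum_{i<j}\hat F_{ij}=\hat{\bf J}^2+K(K-4)/4$. The average of the projectors over all pairs is therefore
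\begin{equation}
\frac12+\frac{\hat{\bf J}^2+K(K-4)/4}{K(K-1)} .
\end{equation}
On the complement the spin is at most $K/2-1$, so this operator does not exceed $1-1/(K-1)$. Each random projection thus multiplies the expected squared norm of the nonsymmetric component by at most this factor. After $3N^2$ tests with $K\le2N$, that component contributes at most $e^{-3N/2}\le4^{-N}$ to the probability of passing. The symmetric component contributes $\langle\hat\Pi\rangle$.

Next consider the linear-optics protocol. Identical taps act independently of the port and the waveform. In first quantization, they attach to each photon an independent label that specifies the round trip in which it is removed. The pattern of removals is therefore independent of the port distribution and of the temporal state. The final round trip starts with some number $j\ge2$ of photons and removes at least $j-1$ of them. Given this, it removes all of them with probability
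\begin{equation}
\frac{s^j}{s^j+js^{j-1}(1-s)}=\frac s{s+j(1-s)}\le s .
\end{equation}
Hence a passed test of order $r$ leaves no survivor with a probability $f_r\le s$ that does not depend on the input state.

For $x\ne y$, a passed first-stage test leaves the temporal state proportional to $\ket{u_x}\ket{u_y}+\ket{u_y}\ket{u_x}$. The Referee ignores the time bin of the detected photon, so the survivor is in the state
\begin{equation}
\varrho=\frac{\ket{u_x}\bra{u_x}+\ket{u_y}\bra{u_y}+\V\bigl(\ket{u_x}\bra{u_y}+\ket{u_y}\bra{u_x}\bigr)}{2(1+\V^2)} .
\end{equation}
Its eigenvectors are $\ket{u_x}\pm\ket{u_y}$, with eigenvalues $(1\pm\V)^2/[2(1+\V^2)]$. Its Bloch vector has length $b=2|\V|/(1+\V^2)\le2v$.

The three inputs of a second-stage test descend from disjoint sets of photons, so they are in a product state $\varrho_1\otimes\varrho_2\otimes\varrho_3$ conditionally on the earlier results. At least two of them are in the state $\varrho$. The third is supported on ${\cal H}_{xy}$, because no optical element acts on the waveform. With Bloch vectors ${\bf b}_j$, the probability of passing is
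\begin{equation}
\frac{\langle1+\hat C+\hat C^2\rangle}3=\frac{1+2\,{\rm Re\,Tr}(\varrho_1\varrho_2\varrho_3)}3
=\frac12+\frac16\sum_{i<j}{\bf b}_i\cdot{\bf b}_j\le\frac12+\frac{b^2+2b}6\le\frac12+v .
\end{equation}
Put $q=\frac12+v$ and $z=\sqrt{q(1+s)}$. The assumptions on $v$ and $s$ give $1/\sqrt2\le z\le1$. We claim that the second stage, continued from any point with $j$ photons left, is passed with probability at most $z^{j-2}$. For $j\le2$ this is trivial. For $j\ge3$ a passed test leaves $j-2$ or $j-3$ photons, so by induction the probability is at most
\begin{equation}
q\left[(1-f_3)z^{j-4}+f_3z^{j-5}\right]\le q(1+s)z^{j-4}=z^{j-2}.
\end{equation}
Averaging over the $N$ independent first-stage tests gives
\begin{equation}
\beta\le z^{-2}\left[\frac{1+v^2}2\bigl((1-f_2)z+f_2\bigr)\right]^N\le2\left[\frac{1+v^2}2(1+s)z\right]^N,
\end{equation}
which is Eq.~(\ref{Eq:BetaLin}).

We turn to the laser protocol. Let $Y$ be a Poisson variable, or the difference of two independent ones, with the sum of the Poisson means at most $\nu$. For $|\theta|\le2/3$,
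\begin{equation}
\ln\langle e^{\theta(Y-\langle Y\rangle)}\rangle\le\nu(e^{|\theta|}-1-|\theta|)\le\tfrac34\nu\theta^2 .
\end{equation}
Markov's inequality with $|\theta|=2a/(3\nu)$ shows that, for $0\le a\le\nu$, a deviation of at least $a$ in a given direction has probability at most $e^{-a^2/(3\nu)}$.

The variable $Z=D_1+iD_2$ has mean $Z_0=2\gamma\Lambda\kappa e^{i\varphi}$. Take $\nu=2\gamma\Lambda$ and $a=\gamma^{3/2}\Lambda\kappa$. Then both $D_1$ and $D_2$ lie within $a$ of their means, except with probability at most $4e^{-\gamma^2\kappa^2\Lambda/6}$. When they do, the inequality $|e^{i\vartheta}-e^{i\varphi}|\le2|Z-Z_0|/|Z_0|$ gives
\begin{equation}
1-\cos(\varphi-\vartheta)=\tfrac12|e^{i\vartheta}-e^{i\varphi}|^2\le\frac{4a^2}{|Z_0|^2}=\gamma .
\end{equation}
For $x=y$, each mean $\lambda_\pm$ then satisfies its condition in Eq.~(\ref{Eq:Rule}) with a margin of at least $\gamma\Lambda$. Using $\nu=2\Lambda$, each condition fails with probability at most $e^{-\gamma^2\Lambda/6}$. Adding the three contributions proves the bound on $\alpha$.

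For $x\neq y$, condition on any value of $\vartheta$. Then $\lambda_\pm=\Lambda(1\pm\xi)$ with $|\xi|\le v<\kappa'$. By the Chernoff bound, a Poisson variable of mean $\lambda$ reaches a threshold $\mu$ on either side of its mean with probability at most $\exp[\mu-\lambda-\mu\ln(\mu/\lambda)]$. We multiply these bounds for the independent counts $N_\pm$ with $\mu_\pm=\Lambda(1\pm\kappa')$. The linear terms cancel, leaving
\begin{equation}
\exp\Bigl(-\sum_\pm\mu_\pm\ln\frac{\mu_\pm}{\lambda_\pm}\Bigr)
=2^{-2\Lambda\,d\left(\frac{1+\kappa'}2\big\|\frac{1+\xi}2\right)} .
\end{equation}
This expression increases with $\xi$ for $\xi<\kappa'$. Setting $\xi=v$ completes the proof of Eq.~(\ref{Eq:Laser}).

\end{document}
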